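\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Special ramification loci on the higher products of a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Given positive integers $a,b_1,\dots,b_{n-1}$ and a general curve, we study
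the tuples of distinct points $(P_1,\dots,P_{n-1},Q)$ for which
$aQ-\sum b_iP_i$ has at least $r+1$ sections. For every $n$ and every $r$ we
show that they form a reduced scheme of the expected dimension, and we count
them when that dimension is zero. The count for $n=2$ is due to Diaz and to
Cumino, Esteves and Gatto. The dimension statement, and the count with
multiplicities, extend to many divisors with several positive coefficients.
\end{abstract}

\section{Introduction}

Fix integers $n\geq 2$, $r\geq 0$, $s\geq 1$ and $b_1,\dots,b_{n-1}\geq 1$,
and a general complex curve $C$ of genus $g\geq 2$, with $(r+1)s\leq g$. Put
$a:=g+r-s+\sum b_i$, and consider the locus
\[
Z:=\Big\{(P_1,\dots,P_{n-1},Q)\in C^n\text{ distinct}\ \Big|\
h^0\big(\cO_C(aQ-{\textstyle\sum} b_iP_i)\big)\geq r+1\Big\}.
\]
By Riemann--Roch, the condition says that each of the $s$ highest orders of
the linear system $H^0(\omega_C(\sum b_iP_i))$ at $Q$ exceeds its ordinary
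value by at least $r+1$. Our main result, Theorem \ref{main}, states that $Z$
is empty or reduced of pure codimension $(r+1)s$, and that for $n=(r+1)s$ it
has exactly
\begin{equation}\label{count}
N_{r,s}\,\frac{g!}{(g-n)!}\,\Big(a^2b_1^2\cdots b_{n-1}^2-\varepsilon\Big)
\end{equation}
points. Here
\[
N_{r,s}:=n!\prod_{j=0}^r\frac{j!}{(s+j)!},\qquad
\varepsilon:=\begin{cases}(g-1)^2&\text{if }r=0,\\
(g+1)^2&\text{if }r=s=1,\\ 0&\text{otherwise.}\end{cases}
\]

For $n=2$ and $b_1=i+1$, the choices $(r,s)=(0,2)$ and $(1,1)$ give the loci
$D_i$ and $E_i$ of Cumino, Esteves and Gatto. Their main theorem
\cite[Thm.~5.6]{CEG} says that these two loci are reduced and have the number
of points (\ref{count}). The number for $D_i$ goes back to Diaz \cite{Diaz}.

Later work on moving points has gone in several directions. For one moving
point and arbitrary rank, Farkas \cite{F1} proved the expected non-existence
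theorem, and Farkas and Tarasca \cite{FT} counted the linear series. Lian
\cite{Lian} counted pencils with several moving ramification points, which are
not required to share a fiber. In higher rank, ramification conditions at two
or more moving points may fail to have the expected codimension; see the
examples in \cite{F1}. The closest general result we know is the dimension
theorem for generalized de Jonqui\`eres divisors in \cite{F2}, where the
multiplicities all have the same sign and reducedness is not addressed. The
virtual classes of loci such as $Z$ were computed over the moduli space of
pointed curves by Pagani, Ricolfi and van Zelm \cite{PRZ}. For $r=0$ and for
$s=1$, the transversality we need amounts to the known smoothness of Hurwitz
spaces and of strata of meromorphic differentials (for the latter, see
\cite{FP}). These spaces do not describe $Z$ when $r\geq 1$ and $s\geq 2$.

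To find the dimension of $Z$ we degenerate $C$, as Eisenbud and Harris do, to a
line with $g$ elliptic tails. The functions in $H^0(aQ-\sum b_iP_i)$ become
functions on the line with a common critical point under each tail that
contains no marked point. Moving the tails, an idea taken from \cite{F2}, we
push as many of these critical points as possible into a common zero of the
functions. Each of them then uses up one more zero of the wronskian than it
did before. This bounds the dimension, and shows that the marked points
specialize to algebraically independent points of the line.

Reducedness is the injectivity of the map $f\otimes\eta\mapsto df\cdot\eta$, a
relative of the Petri map. We use the independence just obtained to degenerate
the line once more, and inspect an element of the kernel where its norm is
largest. This is the strategy of the proof of the Gieseker--Petri theorem in
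\cite{EH1}, in a valuative language like that of \cite{JP}. What has to be
added is the treatment of a component carrying many critical points, where we
count the poles of the first nonzero Taylor coefficient along the diagonal.

It is natural to ask for the same theorem for $\sum a_iP_i$ with arbitrary
signs. We obtain only part of this. Theorem \ref{signs} gives the expected
dimension, and the count with multiplicities, whenever fewer than $rs$ of the
$a_i$ are positive. Remark \ref{open} lists what is left open.

In Section 2 we define the loci and compute their tangent spaces. Section 3
contains the degeneration and the dimension bound, and Section 4 the proof of
reducedness. The numbers are computed in Section 5.

\section{Setup}

\begin{subsec}\label{loci}(\emph{The loci})
Let $C$ be a smooth, connected, projective curve of genus $g\geq 2$ over $\CC$.
Let $a_1,\dots,a_n$ be nonzero integers with sum $d$, let $r\geq 0$, and assume
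that $s:=g-d+r$ is positive. Define
\[
\phi\colon C^n\to\Pic^d(C),\qquad (P_1,\dots,P_n)\mapsto
\cO_C\big({\textstyle\sum} a_iP_i\big).
\]
Put $Z^+:=\phi^{-1}(W^r_d)$, where $W^r_d$ has its determinantal scheme
structure \cite[Ch.~IV]{ACGH}. Let $Z\subseteq Z^+$ be the open subscheme where
the $P_i$ are distinct. Every component of $Z^+$ has codimension at most
$(r+1)s$. An open subscheme of $Z^+$ of pure codimension $(r+1)s$ is
Cohen--Macaulay, so it is reduced if it is generically reduced.

Let $\cC\to B$ be the universal curve over an irreducible component of the
moduli space of genus-$g$ curves with level-$3$ structure, and $\cC^n$ its
$n$-th fibered power. The same construction gives a closed subscheme
$\cZ^+\subseteq\cC^n$ with fibers $Z^+$. The word \emph{general} refers to a
dense open subset of $B$, which may depend on $r$ and the $a_i$.

At a point of $\cZ^+$ we write $D:=\sum a_iP_i$ and
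\[
V:=H^0(\cO_C(D)),\qquad U:=H^0(\omega_C(-D)).
\]
We regard $V$ as a space of rational functions and $U$ as a space of rational
differentials. For any two such spaces, $\gamma$ denotes the linear map on
their tensor product given by
\[
\gamma(f\otimes\eta):=df\cdot\eta .
\]
\end{subsec}

\begin{lemma}\label{tangent}
Consider a point of $\cZ^+$ at which the $P_i$ are distinct and $\dim V=r+1$.
If $\gamma$ is injective on $V\otimes U$, then $\cZ^+$ is smooth of codimension
$(r+1)s$ at that point. This is always the case if some $a_i$ is negative and
either $r=0$ or $s=1$.
\end{lemma}

\begin{proof}
Near the point, $\cZ^+$ is the zero scheme of an $s\times(r+1)$ matrix, whose
derivative is the obstruction to extending the elements of $V$. A tangent
vector to $\cC^n$ is a class $\nu\in H^1(T_C(-\sum P_i))$, represented by a
cocycle of vector fields vanishing at the $P_i$. The obstruction to extending
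$f\in V$ is the class $\nu\cdot df\in H^1(\cO_C(D))$. By Serre duality, the
differentials of the entries of the matrix are therefore the elements
\[
\gamma(f_i\otimes\eta_j)\in H^0\big(\omega_C^{\otimes 2}({\textstyle\sum}P_i)\big),
\]
where $f_i$ and $\eta_j$ run over bases of $V$ and $U$. This proves the first
claim. If $r=0$ or $s=1$, every tensor is decomposable. If some $a_i$ is
negative, then $df\neq 0$ for every nonzero $f\in V$. The second claim follows.
\end{proof}

\begin{subsec}\label{red}(\emph{Reduction of rational functions})
By an \emph{absolute value} we mean a real-valued non-archimedean absolute
value on $\CC$ that is trivial on $\QQ$. If $u_1,\dots,u_m$ are algebraically
independent over a subfield $k$, there is an absolute value, trivial on $k$,
with any prescribed positive values $|u_i|$.

Fix an absolute value. Its residue field $\kappa$ is algebraically closed of
characteristic $0$. Give $\CC(x)$ the Gauss norm, for which the norm of a
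polynomial is the largest absolute value of a coefficient. A function $f$ of
norm at most $1$ has a reduction $\bar f\in\kappa(x)$, and reduction commutes
with products and derivatives. We write a differential as $\eta(x)\,dx$ and
reduce its coefficient. The \emph{disc over} $z\in\PP^1(\kappa)$ is the set of
points of $\PP^1(\CC)$ that reduce to $z$. We use three standard facts.
\begin{enumerate}
\item[(R1)] If $f$ has norm $1$, then $\ord_z\bar f$ is the number of zeros
minus the number of poles of $f$ in the disc over $z$.
\item[(R2)] A finite-dimensional subspace $A\subset\CC(x)$ has a basis of
elements of norm $1$ with linearly independent reductions. These span the space
$\ol A$ of all reductions of elements of $A$ of norm at most $1$.
\item[(R3)] If $\eta$ has norm at most $1$, the residue of $\bar\eta\,dx$ at
$z$ is the reduction of the sum of the residues of $\eta\,dx$ in the disc over
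$z$.
\end{enumerate}
They follow from factorization into linear factors, Gaussian elimination, and
partial fractions over the valuation ring, respectively.
\end{subsec}

\section{The general curve}

\begin{subsec}\label{spine}(\emph{Limits on a line})
Let $\cZ'$ be an irreducible component of $\cZ^+$ that dominates $B$, and let
$\delta$ be its relative dimension. Thus $\delta\geq n-(r+1)s$. There is a set
$I$ of $\delta$ indices such that forgetting the $P_i$ with $i\notin I$ maps
$\cZ'$ onto $\cC^\delta$.

On $\Gamma:=\PP^1$ choose points $c_1,\dots,c_g$ and $x_i$, $i\in I$, whose
coordinates are algebraically independent over $\QQ$. Attach an elliptic curve
at each $c_j$, and smooth the resulting $\delta$-pointed curve over
$\CC[[\epsilon]]$. After a finite base change, the marked points of the generic
fiber can be completed to a tuple $(P_1,\dots,P_n)$ that defines a point of
$\cZ'$. From now on $V$ and $U$ are the spaces attached to this point.

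Resolving the total space inserts chains of rational curves between $\Gamma$
and the elliptic curves. We count these chains as parts of the tails. Let
$x_i\in\Gamma$ be the specialization of $P_i$ if this lies on $\Gamma$, and put
$x_i:=c_j$ if it lies on the tail at $c_j$. Set $D_0:=\sum a_ix_i$. We call the
$c_j$ the \emph{nodes}, and say that a node is \emph{free} if it is none of the
$x_i$.

Let $A$ be a finite-dimensional space of rational functions or differentials on
the generic fiber. Restricting to $\Gamma$ the elements with no pole along
$\Gamma$, we obtain a space $A_0$ of the same dimension. It is the aspect on
$\Gamma$ of the limit linear series of $A$ \cite[\S2]{EH2}. For any integers
$e_i$,
\begin{align*}
A\subseteq H^0\big(\cO({\textstyle\sum}e_iP_i)\big)&\ \Longrightarrow\
A_0\subseteq H^0\big(\cO_\Gamma({\textstyle\sum}e_ix_i)\big),\\
A\subseteq H^0\big(\omega({\textstyle\sum}e_iP_i)\big)&\ \Longrightarrow\
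A_0\subseteq H^0\big(\omega_\Gamma(2{\textstyle\sum}c_j+{\textstyle\sum}e_ix_i)\big).
\end{align*}
As a linear system in the indicated bundle, $A_0$ has a \emph{cusp} at each
node: $0$ and $1$ are not both vanishing orders there. This is the usual
consequence of the compatibility inequalities for limit linear series, since an
elliptic curve has no pencil of degree $1$.
\end{subsec}

\begin{lemma}\label{local}
The spaces $V_0\subseteq H^0(\cO_\Gamma(D_0))$ and
$U_0\subseteq H^0(\omega_\Gamma(2\sum c_j-D_0))$ have the following properties.
\begin{enumerate}
\item For $f\in V_0$, the differential $df$ vanishes at every free node.
\item For $f\in V_0$ and $\eta\in U_0$, the product $f\eta$ has poles only at
the nodes, of order at most $2$, and has no residues.
\item The elements of $U_0$ have no residue at the free nodes.
\item If $\gamma$ is injective on $V_0\otimes U_0$, it is injective on
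$V\otimes U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be spanned by $V$ and the constants. It lies in
$H^0(\cO(\sum_{a_i>0}a_iP_i))$. At a free node $c$ the order $0$ occurs in
$A_0$, so the order $1$ does not. Hence $f-f(c)$ vanishes to order at least
$2$, which is Statement 1.

Next take $A:=H^0(\omega)$. By the cusp condition, the polar parts of $A_0$ at
any one node span at most a line. As $\dim A_0=g$, and a differential on
$\Gamma$ is determined by its polar parts, $A_0$ is spanned by differentials
having a single pole each. So it is spanned by the $dx/(x-c_j)^2$. Statement 2
follows, because $V\cdot U\subseteq A$.

For Statement 3, apply the cusp condition to $U+H^0(\omega)$. At a free node
$c$, the polar parts of its aspect span at most a line, which contains
$dx/(x-c)^2$.

Finally, write a nonzero element of the kernel of $\gamma$ in bases of $V$ and
$U$ that restrict to bases of $V_0$ and $U_0$. After scaling by a power of
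$\epsilon$, it restricts to a nonzero element of the kernel on
$V_0\otimes U_0$.
\end{proof}

The next lemma is a variant of the Pl\"ucker argument for cuspidal rational
curves in \cite{EH0}. It bounds the number of moduli of the cusps, rather than
that of the linear systems.

\begin{lemma}\label{wronski}
Let $\Sigma\subset\PP^1$ be a finite set, and $k$ the field generated by the
coordinates of its points. Let $E$ be a divisor of degree $d$, supported on
$\Sigma$ and not effective. Let $c_1,\dots,c_g$ be distinct points, and
$A\subseteq H^0(\cO(E))$ a space of dimension $r+1$ with a cusp at each $c_j$.
Assume that $df$ vanishes at $c_j$ whenever $f\in A$ and $c_j\notin\Sigma$.
Then the transcendence degree of $k(c_1,\dots,c_g)$ over $k$ is at most
\[
\rho:=g-(r+1)(g-d+r).
\]
\end{lemma}

\begin{proof}
Change the coordinate over $k$ so that $E$ has negative coefficient at $0$, and
$\infty$ is neither in $\Sigma$ nor one of the $c_j$. Let $c_1,\dots,c_h$ be
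the $c_j$ outside $\Sigma$. Let $w$ be the wronskian of a basis
$f_0,\dots,f_r$ of $A$, and $w_1$ that of $f_0',\dots,f_r'$. As a section of
$\cO((r+1)E)\otimes\omega^{\otimes r(r+1)/2}$, the wronskian $w$ has
$(r+1)(d-r)$ zeros, at least $r$ of them at each $c_j$. So the number of its
zeros outside $\Sigma$ is at most
\[
(r+1)(d-r)-r(g-h)=\rho+rh .
\]

Let $e$ be the transcendence degree in question. There is an absolute value,
trivial on $k$, for which the open unit disc $\DD$ contains some number
$m\geq e$ of the points $c_1,\dots,c_h$. The only point of $\Sigma$ in $\DD$ is
$0$. Choose the basis as in (R2). The elements of $A$ vanish at $0$ and have no
poles in $\DD$, so the elements of $\ol A$ vanish at $0$ too. In particular
$\bar w_1\neq 0$.

For a space of functions vanishing at $0$, with orders
$0<o_0<\dots<o_r$ there, the two wronskians have orders $\sum(o_l-l)$ and
$\sum(o_l-1-l)$. Hence
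\[
\ord_0w-\ord_0w_1=r+1=\ord_0\bar w-\ord_0\bar w_1 .
\]
By (R1), $w$ and $w_1$ have the same number of zeros in $\DD-\{0\}$. Now $w_1$
vanishes to order at least $r+1$ at each of $c_1,\dots,c_h$, because all the
$f_l'$ vanish there. Therefore $w$ has at least $(r+1)m+r(h-m)=rh+m$ zeros
outside $\Sigma$. It follows that $e\leq m\leq\rho$.
\end{proof}

We will use the following hypothesis on the coefficients.
\begin{enumerate}
\item[(H)] We have $r\geq 1$, and $\{1,\dots,n\}$ cannot be partitioned into
$rs$ or more nonempty blocks, over each of which the sum of the $a_i$ is
nonnegative.
\end{enumerate}
Each such block would contain a positive coefficient. So (H) holds if fewer
than $rs$ of the $a_i$ are positive.

\begin{proposition}\label{dim}
Assume {\rm (H)}. Then, in the situation of {\rm\ref{spine}}, we have
$\delta=n-(r+1)s$ and $\dim V=r+1$, and the points $x_1,\dots,x_n$ are
algebraically independent over $\QQ$. In particular, the $P_i$ are distinct.
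\end{proposition}

\begin{proof}
Write $\dim V=r'+1$ and $s':=g-d+r'$, so that $r'\geq r$ and $s'\geq s$. Let
$\Sigma:=\{x_1,\dots,x_n\}$, let $k$ be the field generated by the coordinates
of these points, and let $e\leq\#\Sigma$ be its transcendence degree over
$\QQ$. By the choice made in \ref{spine}, the field $k(c_1,\dots,c_g)$ has
transcendence degree at least $g+\delta-e$ over $k$.

Suppose that $D_0$ is effective. Choose a $\QQ$-rational point $z$ that is
neither a node nor in $\Sigma$, and an $r'$-dimensional subspace of $V_0$ whose
elements vanish at $z$. By Lemma \ref{local}, we may apply Lemma \ref{wronski}
to this subspace, the set $\Sigma\cup\{z\}$ and the divisor $D_0-z$. We get
$g+\delta-e\leq g-r's'$, whence $\#\Sigma\geq rs$. The fibers of $i\mapsto x_i$
then form a partition forbidden by (H).

So $D_0$ is not effective, and Lemma \ref{wronski} applies to $V_0$ itself. It
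gives
\[
\delta\leq e-(r'+1)s'\leq n-(r+1)s .
\]
Since $\delta\geq n-(r+1)s$, equality holds throughout. Thus $r'=r$ and $e=n$.
\end{proof}

\section{Transversality}

In this section $n\geq 2$, and $a_n$ is the only positive coefficient.

\begin{subsec}\label{order}(\emph{Orders of tensors})
Consider a finite-dimensional space of functions and one of differentials on a
projective line. A basis is \emph{adapted} to a point $z$ if its members have
distinct orders at $z$. Since any two flags in a vector space have a common
basis, there are bases adapted to both $0$ and $\infty$. For a nonzero tensor
$t=\sum\lambda_{ij}f_i\otimes\eta_j$, written in bases adapted to $z$, put
\[
\ord_zt:=\min\{\ord_z(f_i\eta_j)\mid\lambda_{ij}\neq 0\},
\]
where $f_i\eta_j$ is viewed as a differential. In a local coordinate at $z$,
distinct terms of $t(x,y):=\sum\lambda_{ij}f_i(x)\eta_j(y)$ have distinct
leading monomials. So $\ord_zt$ is the lowest total degree in the Laurent
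expansion of $t(x,y)$, and does not depend on the bases. If no product $f\eta$
has a residue at $z$, then $\ord_zt\neq-1$.
\end{subsec}

\begin{proposition}\label{petri}
In the situation of {\rm\ref{spine}}, assume that $x_1,\dots,x_n$ are
algebraically independent over $\QQ$. Then $\gamma$ is injective on
$V_0\otimes U_0$.
\end{proposition}

\begin{proof}
Suppose that $t\neq 0$ and $\gamma(t)=0$. Note that the elements of $V_0$
vanish at $x_1,\dots,x_{n-1}$ and have poles only at $x_n$. We move two of the
$x_i$ to $0$ and $\infty$, by a coordinate change of the form
$x\mapsto(x-x_i)/(x-x_{i'})$, and choose an absolute value, as follows.

\smallskip
\emph{Case 1: at least two of the $x_i$ are nodes.} Move two such points to $0$
and $\infty$. The remaining nodes are still algebraically independent. Choose
an absolute value for which their absolute values are pairwise distinct.

\emph{Case 2: at most one of the $x_i$ is a node.} Move $x_n$ and one other
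$x_i$ to $0$ and $\infty$, in such a way that none of the remaining $x_i$ is a
node. These remaining points are still algebraically independent. Choose an
absolute value for which their absolute values are pairwise distinct.

\smallskip
The first three steps are common to both cases.

\medskip
\emph{Step 1: $\ord_zt\geq 0$ for $z=0$ and $z=\infty$.}
By Lemma \ref{local}, every product $f\eta$ has order at least $-2$ at $z$, and
none has order $-1$. Suppose $\ord_zt=-2$. In adapted bases this value is
attained by a single term $f\otimes\eta$, in which $f$ and $\eta$ both have the
least possible order. The least order of $V_0$ at $z$ is negative if $z=x_n$,
and positive otherwise. So $df\cdot\eta$ has order exactly $-3$, whereas all
other terms of $\gamma(t)$ have larger order. This contradicts $\gamma(t)=0$.

\medskip
\emph{Step 2: reduction at a maximum.}
For $\varrho>0$, let $N(\varrho)$ be the Gauss norm of $y\,t(x,y)$ with radius
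$\varrho$ in both variables. For a polynomial $\sum u_{ij}x^iy^j$, this norm is
$\max|u_{ij}|\varrho^{i+j}$. So $\log N$ is a continuous, piecewise linear
function of $\log\varrho$, with finitely many breaks, all at radii in the
divisible group $|\CC^*|$. Its slope is $\ord_0t+1$ for small $\varrho$, and
$-(\ord_\infty t+1)$ for large $\varrho$. By Step 1, $N$ attains its maximum at
a break. Rescale $x$ and $t$ so that this happens at $\varrho=1$, and $N(1)=1$.

Write $t=\sum\lambda_{ij}f_i\otimes\eta_j$ in bases as in (R2). Then
$\max|\lambda_{ij}|=1$, and $t$ reduces to a nonzero tensor
$\bar t\in\ol V_0\otimes\ol U_0$ with $\gamma(\bar t)=0$. For a polynomial of
norm $1$, the slopes just before and just after $\varrho=1$ are the lowest and
the highest total degree in its reduction. Hence the slopes of $\log N$ there
are $\ord_0\bar t+1$ and $-(\ord_\infty\bar t+1)$. As we are at a maximum, both
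orders are at least $-1$. By Lemma \ref{local} and (R3), products of elements
of $\ol V_0$ and $\ol U_0$ have no residues. Therefore
\begin{equation}\label{ends}
\ord_0\bar t\geq 0\quad\text{and}\quad\ord_\infty\bar t\geq 0 .
\end{equation}

\medskip
\emph{Step 3: $\ol V_0$ contains no nonzero constant.}
At least one of the discs over $0$ and $\infty$ contains one of
$x_1,\dots,x_{n-1}$ and does not contain $x_n$. In that disc the elements of
$V_0$ have a zero and no pole. By (R1), the elements of $\ol V_0$ have a common
zero.

\medskip
\emph{End of the proof in Case 1.}
At most one node $c$ has $|c|=1$. By Lemma \ref{local} and (R1), a product of
elements of $\ol V_0$ and $\ol U_0$ has no pole in $\kappa^*$, except possibly
one of order at most $2$ at $\bar c$. Write $\bar t$ in bases adapted to both
$0$ and $\infty$. By (\ref{ends}), for each term $f\otimes\eta$ that occurs,
$f\eta$ is regular at $0$ and $\infty$. So the node $c$ exists, and $f\eta$ is
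a nonzero multiple of $\xi:=dx/(x-\bar c)^2$.

Let $f^*\otimes\eta^*$ be any term that occurs, and put $u:=f^*/f$. Then
$f^*\eta$ and $f\eta^*$ are nonzero multiples of $u\xi$ and $u^{-1}\xi$. The
restriction on their poles shows that $u$ has neither zeros nor poles in
$\kappa^*$. So $u$ is a multiple of $x^m$ for some integer $m$. Since $u\xi$
has no residue at $\bar c$, we have $m=0$. Thus $f^*=f$ and $\eta^*=\eta$, and
$\bar t$ has only one term. Now $\gamma(\bar t)=0$ says that $f$ is constant,
against Step 3.

\medskip
\emph{End of the proof in Case 2.}
Here every node on the circle $|x|=1$ is free. At most one $x_i$ lies on the
circle, and it has negative coefficient. Put
\[
\tau(x,y):=\sum\lambda_{ij}f_i'(x)\eta_j(y),\qquad
\tau(x,x+w)=\sum_{l\geq 1}\tau_l(x)\,w^l .
\]
The expansion has no constant term because $\gamma(t)=0$. The $\tau_l$ are
rational functions of norm at most $1$. By Step 3 the $\bar f_i'$ are linearly
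independent, so $\bar\tau\neq 0$. Let $m$ be the least index with
$\bar\tau_m\neq 0$, and set $\mu:=\bar\tau_m$.

Writing $\bar t$ in adapted bases, we see that $\mu$ is a linear combination of
functions $f'\eta^{(m)}$ with $f\eta\,dx$ regular at $0$ and $\infty$. Hence
\[
\ord_0\mu\geq-m-1\quad\text{and}\quad\ord_\infty\mu\geq m+3 .
\]
So $\mu$ has at least two poles in $\kappa^*$, counted with multiplicity. We
will show that it has at most one. Fix $z\in\kappa^*$, let $\DD$ be the disc
over $z$, and let $p(x)$ be the product of the $x-c_j$ over the nodes in $\DD$.

\smallskip
(a) \emph{If $\DD$ contains no $x_i$, then $\mu$ is regular at $z$.}
Consider
\[
S:=\frac{p(y)}{p(x)}\int_x^y\tau(x,y')\,dy'
=\frac{p(x+w)}{p(x)}\sum_{l\geq 1}\tau_l(x)\frac{w^{l+1}}{l+1},
\qquad y=x+w .
\]
The coefficients of this series in $w$ are rational functions of $x$ of norm at
most $1$. The first one with nonzero reduction reduces to $\mu/(m+1)$. By (R1),
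it suffices to show that the coefficients have no poles in $\DD$.

Poles could only occur at a node. Translate that node to the origin. By Lemma
\ref{local} we can write $f_i'(x)=xu_i(x)$ and $\eta_j(y)=(v_j(y)/y)'$, with
$u_i$ and $v_j$ holomorphic near the origin, in the classical topology. With
$G(x,y):=\sum\lambda_{ij}u_i(x)v_j(y)$, we have $\tau=\partial_y(xG/y)$. The
identity $\tau(x,x)=0$ becomes $G(x,x)=xG_y(x,x)$. Therefore
\[
\frac yx\int_x^y\tau(x,y')\,dy'=G(x,y)-\frac yxG(x,x)=G(x,y)-yG_y(x,x),
\]
which is holomorphic at $(0,0)$. The other factors of $p(y)/p(x)$ are
holomorphic there as well. This proves (a).

\smallskip
(b) \emph{If $\DD$ contains $x_i$, then $\mu$ has at most a simple pole at
$z$.} Put $b:=-a_i>0$ and $M:=b+\deg p$. Let $f\in V_0$ have norm $1$. In $\DD$
it has a zero and no pole, and $f'$ has at least $b-1+\deg p$ zeros. So
$\bar f$ is not constant, and $\ord_z\bar f'\geq M-1$.

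Let $\eta\in U_0$ have norm $1$. For $l\geq 0$, the polynomial
\[
F_l(x):=\int_{x_i}^x(u-x_i)^{b-1+l}\,p(u)\,du
\]
reduces to $(x-z)^{M+l}/(M+l)$. It vanishes to order at least $b$ at $x_i$,
where $\eta$ has a pole of order at most $b$. Its derivative vanishes at the
nodes in $\DD$, where $\eta$ has at most double poles and no residues. So
$F_l\,\eta\,dx$ has no residues in $\DD$. By (R3), the differential
$(x-z)^{M+l}\bar\eta\,dx$ has no residue at $z$, for any $l\geq 0$. That is,
$\ord_z\bar\eta\geq-M$.

It follows that
\[
\bar\tau(x,y)=\frac{(x-z)^{M-1}}{(y-z)^M}\,H(x,y),
\]
with $H$ regular at $(z,z)$. The function $H$ vanishes to order $m$ along the
diagonal. Comparing the coefficients of $(y-x)^m$, we find that $(x-z)\mu$ is
regular at $z$. This proves (b).

\smallskip
Since (b) applies to at most one $z\in\kappa^*$, we have a contradiction.
\end{proof}

\begin{corollary}\label{reduced}
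If $a_n$ is the only positive coefficient and $rs\geq 2$, then $Z^+$ is reduced
for a general $C$.
\end{corollary}

\begin{proof}
Hypothesis (H) holds. Let $\cZ'$ be a component of $\cZ^+$ that dominates $B$.
By Propositions \ref{dim} and \ref{petri} and Lemma \ref{local}, the point of
$\cZ'$ constructed in \ref{spine} satisfies the hypotheses of Lemma
\ref{tangent}, whose proof is valid over any field of characteristic $0$. So
$\cZ^+$ is smooth of codimension $(r+1)s$ at the generic point of $\cZ'$. By
generic smoothness, the general fiber $Z^+$ is empty or generically reduced of
pure codimension $(r+1)s$. By \ref{loci}, it is reduced.
\end{proof}

\section{Special ramification numbers}

\begin{theorem}\label{signs}
Let $a_1,\dots,a_n$ be nonzero integers satisfying {\rm (H)}, and $C$ a general
curve of genus $g$. Then $Z^+$ is empty or of pure codimension $(r+1)s$, and
none of its components lies in a diagonal of $C^n$. If $n=(r+1)s\leq g$, then
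$Z^+=Z$ is finite of length
\[
N_{r,s}\,\frac{g!}{(g-n)!}\,a_1^2\cdots a_n^2 .
\]
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{dim}, applied to each
component of $\cZ^+$ that dominates $B$. Assume $n=(r+1)s\leq g$. By the
Porteous formula \cite[Thm.~14.4]{Fu} and the computation of the class of
$W^r_d$ in \cite[Ch.~VII, \S4]{ACGH}, the length of $Z^+$ is
\[
\prod_{j=0}^r\frac{j!}{(s+j)!}\int_{C^n}\phi^*\theta^n,
\]
where $\theta$ is the theta class. Multiplication by $a_i$ acts on the second
homology of the Jacobian as $a_i^2$. So $\phi_*[C^n]$ is $\prod a_i^2$ times
the $n$-th Pontryagin power of $[C]$, which is $n!\,\theta^{g-n}/(g-n)!$ by
Poincar\'e's formula. As $\theta^g$ has degree $g!$, the result follows.
\end{proof}

We now return to the notation of the Introduction: $a_i=-b_i$ for $i<n$, while
$a_n=a$ and $P_n=Q$. When $r=0$, the small diagonal lies in $Z^+$, and we need
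its contribution.

\begin{lemma}\label{excess}
Let $C$ be general, let $2\leq n\leq g$ and $d:=g-n$, and let
$a:=d+\sum b_i$. Consider the map
\[
\psi\colon C^n\times C^{(d)}\to\Pic^0(C),\qquad
(P_1,\dots,P_{n-1},Q,F)\mapsto F+{\textstyle\sum}b_iP_i-aQ .
\]
The curve $T:=\{(Q,\dots,Q,dQ)\mid Q\in C\}$ is the support of a connected
component of $\psi^{-1}(0)$, which contributes $(g-1)^2g!/d!$ to the degree of
$\psi$.
\end{lemma}

\begin{proof}
The Weierstrass points of a general curve are simple \cite[Cor.~3.3]{CEG}, so
$h^0(\cO_C((g-1)Q))=1$ for every $Q\in C$. Equivalently, the map from
$H^0(\omega_C)\otimes\cO_C$ to the bundle of jets of $\omega_C$ of order $g-2$
is surjective. Its kernel $\mathcal K$ is a line bundle of degree
\[
-\sum_{k=1}^{g-1}k(2g-2)=-g(g-1)^2 .
\]

We work in the completed local ring at a point of $T$, and let $\mathfrak n$ be
the ideal of $T$. Let $z$ be a local coordinate on $C$, put $q:=z(Q)$, and let
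$\pi_k$ be the sum of the $(z(R)-q)^k$ over the points $R$ of the divisor
$F+\sum b_iP_i$, counted with multiplicity. A holomorphic differential
$\sum_{k\geq 1}\alpha_k(q)(z-q)^{k-1}dz$ defines a linear coordinate on
$\Pic^0(C)$, whose pullback is $\sum_k\alpha_k(q)\pi_k/k$.

Put $J:=(\pi_1,\dots,\pi_{g-1})$. All the values $z(R)-q$ are roots of the
polynomial
\[
\prod_{R\in F}\big(u-z(R)+q\big)\prod_{i<n}\big(u-z(P_i)+q\big),
\]
which is monic of degree $g-1$ in $u$, with its other coefficients in
$\mathfrak n$. The resulting recurrence gives $\pi_k\in\mathfrak nJ$ for
$k\geq g$. By the surjectivity above and Nakayama's lemma, $J$ is the ideal of
$\psi^{-1}(0)$.

There are at most $g-1$ distinct values $z(R)-q$, and their multiplicities are
positive. So, by the Vandermonde determinant, $J$ vanishes only on $T$. Thus
the component is a local complete intersection of codimension $g-1$. As
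coordinates transverse to $T$ we may take the $z(P_i)-q$, of weight $1$, and
the elementary symmetric functions of the $z(R)-q$ for $R\in F$, of weights
$1,\dots,d$. Each $\pi_k$ is weighted homogeneous of degree $k$ in these
coordinates. Hence the component has multiplicity $(g-1)!/d!$ along $T$.

The same description shows that the kernel of the conormal map
$H^0(\omega_C)\otimes\cO_T\to J/\mathfrak nJ$ is $\mathcal K$. By the excess
intersection formula \cite[Thm.~6.3]{Fu}, the contribution is
\[
\frac{(g-1)!}{d!}\,\deg\mathcal K^\vee=\frac{g!}{d!}(g-1)^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $n\geq 2$, $r\geq 0$, $s\geq 1$ and $b_1,\dots,b_{n-1}\geq 1$ be integers,
let $C$ be a general curve of genus $g\geq\max\{2,(r+1)s\}$, and put
$a:=g+r-s+\sum b_i$. Let $Z$ be the scheme of tuples of distinct points
$(P_1,\dots,P_{n-1},Q)$ with
\[
h^0\big(\cO_C(aQ-b_1P_1-\dots-b_{n-1}P_{n-1})\big)\geq r+1 .
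\]
\begin{enumerate}
\item The scheme $Z$ is empty or reduced of pure dimension $n-(r+1)s$. In
particular, it is empty if $n<(r+1)s$.
\item If $n=(r+1)s$, the number of points of $Z$ is
\[
N_{r,s}\,\frac{g!}{(g-n)!}\,\Big(a^2b_1^2\cdots b_{n-1}^2-\varepsilon\Big),
\]
where $\varepsilon=(g-1)^2$ if $r=0$, where $\varepsilon=(g+1)^2$ if $r=s=1$,
and $\varepsilon=0$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
If $rs\geq 2$, both statements follow from Theorem \ref{signs} and Corollary
\ref{reduced}. Assume then that $r=0$ or $r=s=1$.

The locus where $h^0\geq r+2$ is the one attached to the pair $(r+1,s+1)$, for
which (H) holds. By Theorem \ref{signs}, it is empty or of codimension
$(r+2)(s+1)$, so it contains no component of $Z$. Away from it, $Z$ is smooth
of codimension $(r+1)s$, by Lemma \ref{tangent} and generic smoothness.
Statement 1 now follows from \ref{loci}.

For $r=s=1$, Statement 2 says that $Z$ has $g(g-1)(a^2b_1^2-(g+1)^2)$ points,
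where $a=g+b_1$. This is the formula for $E_{b_1-1}$ in \cite[Thm.~5.6]{CEG}.

There remains the case $r=0$ and $n=s$. Put $d:=g-n$, and let $\psi$ be as in
Lemma \ref{excess}. The sum map from $C^g$ to the Jacobian has degree $g!$, so,
as in the proof of Theorem \ref{signs},
\[
\deg\psi=\frac{g!}{d!}\,a^2b_1^2\cdots b_{n-1}^2 .
\]
Consider a point of $\psi^{-1}(0)$. Suppose that two of the points
$P_1,\dots,P_{n-1},Q$ coincide, but not all of them. Collecting terms, we get a
divisor supported on fewer than $s$ distinct points, with exactly one positive
coefficient, at least one negative coefficient, and $h^0>0$. This is excluded
by Statement 1. If all the points coincide, then $F=dQ$, because $d<g$ and
$h^0(\cO_C((g-1)Q))=1$. So the point lies on $T$.

The rest of $\psi^{-1}(0)$ lies over $Z$. There $h^0=1$, and the Abel map
$C^{(d)}\to W^0_d$ is an isomorphism over the locus where $h^0=1$. Hence this
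part of the fiber is isomorphic to the reduced finite scheme $Z$. Subtracting
the contribution found in Lemma \ref{excess} from $\deg\psi$, we obtain the
stated number, as $N_{0,n}=1$.
\end{proof}

\begin{remark}
As a check, take $g=3$, $r=0$ and $(b_1,b_2)=(1,2)$. The theorem gives
$6(36-4)=192$ solutions of $3Q\sim P_1+2P_2$. Indeed, a general plane quartic
has $24$ flexes $Q$, and each pencil $|3Q|$ has $8$ ramification points other
than $Q$.
\end{remark}

\begin{remark}\label{open}
We expect Statement 1 of Theorem \ref{main} to hold for $\sum a_iP_i$ whenever
at least one coefficient is negative, but we have not proved this. There are
two difficulties. If (H) fails, the limit $D_0$ may be effective, and then
Lemma \ref{wronski} gives only codimension $rs$. If (H) holds but several
coefficients are positive, Step 3 of the proof of Proposition \ref{petri} may
fail. In that range, reducedness is established here only for $s=1$, by Lemma
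\ref{tangent}. We also do not treat ramification conditions at $Q$ that involve
more than one of the numbers $h^0(\cO_C(mQ-\sum b_iP_i))$.
\end{remark}

\end{document}
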